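\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\tens}{\otimes}
\newcommand{\tdt}{\otimes\dots\otimes}
\newcommand{\mainf}{\mathrm A_\infty}
\newcommand{\rmF}{\mathrm F}
\newcommand{\sff}{\mathsf f}
\newcommand{\dg}{\mathbf{dg}}
\newcommand{\As}{\mathit{As}}
\newcommand{\FAs}{\mathit{FAs}}
\newcommand{\END}{\mathop{\mathcal E\mathit{nd}}}
\newcommand{\HOM}{\mathop{\mathcal H\mathit{om}}\nolimits}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
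\newcommand{\cp}{\mathcal P}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}

\title{$A_\infty$-morphisms with several entries,\\ one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyubashenko proved that the operad module $\rmF_n$ governing
$A_\infty$-morphisms with $n$ entries is a cofibrant replacement of its strict
counterpart and is homotopy isomorphic to it, over any commutative ring.
We give a short elementary proof.
The basis trees that become equal after one leaf is deleted are arranged along a
path, and cancelling neighbours on these paths lowers the arity by one.
The same argument covers the operad $\mainf$, so no earlier acyclicity result is
needed.
\end{abstract}

The operad $\mainf$ of Stasheff's algebras \cite{Sta63} resolves the operad
$\As$ of associative algebras without unit.
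Morphisms of $A_\infty$-algebras are governed by a bimodule over $\mainf$, which
resolves the regular $\As$-bimodule \cite{Lyu11}.
For morphisms $A_1,\dots,A_n\to B$ with several entries \cite{BLM08}
Lyubashenko \cite{Lyu12} constructed a module $\rmF_n$ with $n+1$ commuting
actions of $\mainf$.
His main theorem says that $\rmF_n$ resolves the module $\FAs_n$ which describes
$n$ homomorphisms of associative algebras with commuting images.

His proof has several stages.
The known equivalence $\mainf\to\As$ is used to pass to a module over $\As$.
This module is filtered, and after a change of signs the associated graded
object is reduced to the cobar complex of the coalgebra $\mathbb Z\{\NN^n\}$.
The cohomology of the latter is found from the case $n=1$ by the
Eilenberg--Zilber and normalization theorems.
A local nilpotence argument then leads back to the filtered module.
Special arities can also be treated by polytopes: one meets the multiplihedra
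\cite{For08} for $n=1$ and the permutoassociahedra \cite{Kap93} in arity
$(1,\dots,1)$.

In this article all these stages are replaced with one observation,
Lemma~\ref{lem-leaf}.
The complex $\rmF_n(\ell)$ is the direct sum of a copy of $\rmF_n(\ell-e_q)$ and
a contractible complex, because a certain block of the differential is a
bidiagonal matrix with $\pm1$ on the diagonal.
The proof inspects the boundary of a single vertex of a tree, and the signs play
no part in it.
We use no polytopes, filtrations or cobar complexes, and we do not assume that
$\mainf$ resolves $\As$.
The homotopy unital theory and the composition of morphisms, also studied in
\cite{Lyu12}, are not treated here.

The ingredients have a history.
Deletion of a leaf underlies the degeneracy maps of associahedra \cite{Sta63}.
Growing planar trees by grafting a leaf on a side of an edge or in a corner of a
vertex is a device of enumerative combinatorics \cite{Rem85,FZ97}.
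The cancellation is an algebraic form of a collapse, as in discrete Morse theory
\cite{For98}.
The work closest in method is due to Rost \cite{Ros24,Ros25}, who proves
acyclicity of the associahedral chain complex algebraically, using a
decomposition into paths and a homotopy.
We have not compared the two homotopies in detail, and we claim no novelty for
the case of the operad $\mainf$.
Our contribution is the argument for coloured trees, which gives $\rmF_n$ for all
$n$ and all arities at once.

\subsection{Notations and conventions.}
We follow the conventions of \cite{Lyu12}.
The ground ring $\kk$ is an arbitrary commutative ring, and differentials have
degree $1$.
Maps are written on the right of their arguments and are composed from left to
right, with the sign rule
$(x\tens y)(f\tens g)=(-1)^{\deg y\cdot\deg f}xf\tens yg$.
The shift map $\sigma:X\to X[1]$ has degree $-1$, and $X[1]$ has the
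differential $-\sigma^{-1}d\sigma$.
A \emph{homotopy isomorphism} is a chain map invertible up to homotopy; for
collections of complexes this is required in each arity.
The standard basis of $\NN^n$ is $e_1,\dots,e_n$, and
$|\ell|=\ell^1+\dots+\ell^n$ for $\ell\in\NN^n$.
The symbol ${}^r1$ stands for $r$ copies of the unit of an operad.
Operads are non-symmetric.

\subsection{$n\wedge1$-operad modules.}
Let $\ca_1,\dots,\ca_n,\cb$ be $\dg$-operads.
An \emph{$n\wedge1$-operad module} $(\ca_1,\dots,\ca_n;\cp;\cb)$ has complexes
$\cp(\ell)$, $\ell\in\NN^n$, and unital, associative, pairwise commuting actions
\begin{align*}
\lambda^q&:\ca_q(x_1)\tdt\ca_q(x_{\ell^q})\tens\cp(\ell)
 \to\cp(\ell^1,\dots,\ell^{q-1},\textstyle\sum_px_p,\ell^{q+1},\dots,\ell^n),\\
\rho&:\cp(j_1)\tdt\cp(j_k)\tens\cb(k)\to\cp(j_1+\dots+j_k),
\end{align*}
which are chain maps.
An element of $\cp(\ell)$ is thought of as an operation with $\ell^q$ inputs of
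\emph{colour} $q$ for $1\le q\le n$.
The inputs of colour $q$ of $\rho(z_1,\dots,z_k;y)$ are those of $z_1$, followed
by those of $z_2$, and so on.
A morphism consists of $n+1$ operad morphisms and an equivariant chain map.
When all the operads equal $\ca$, we write $(\ca,\cp)$.

Complexes $A_1,\dots,A_n,B$ give a module $\HOM(A_1,\dots,A_n;B)$ over their
endomorphism operads.
In arity $\ell$ it is the complex of homogeneous maps
$A_1^{\tens\ell^1}\tdt A_n^{\tens\ell^n}\to B$.
The actions are substitutions; for $\rho$ the tensor factors are first regrouped
by the symmetry.
A morphism from $(\ca,\cp)$ to such a module is called a \emph{$\cp$-map}.

Suppose that $A_1,\dots,A_n,B$ are $A_\infty$-algebras, with operations $b_k$,
$k\ge1$, of degree $1$ on the shifted complexes.
An \emph{$A_\infty$-morphism} $A_1,\dots,A_n\to B$ is a family of elements
$f_\ell\in\HOM(A_1[1],\dots,A_n[1];B[1])(\ell)$ of degree $0$,
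$\ell\in\NN^n-0$, such that
\begin{equation}\label{eq-morphism}
\sum_{q=1}^n\sum_{r+x+t=\ell^q}^{x\ge1}
 \lambda^q({}^r1,b_x,{}^t1;f_{\ell-(x-1)e_q})
=\sum_{j_1+\dots+j_k=\ell}^{k\ge1,\;j_p\ne0}\rho(f_{j_1},\dots,f_{j_k};b_k).
\end{equation}
These are the equations for the components of a morphism of augmented
$\dg$-coalgebras $T(A_1[1])\tdt T(A_n[1])\to T(B[1])$.

In the model structure of \cite{Lyu12} the trivial fibrations are the surjective
quasi-isomorphisms.
Accordingly, a module is \emph{cofibrant} if its morphisms lift along all
surjective quasi-isomorphisms, and a \emph{cofibrant replacement} is a
surjective quasi-isomorphism with cofibrant source.
Only these two definitions will be used.

\subsection{Resolution $\rmF_n\to\FAs_n$.}
Let $\As(k)=\kk m^{(k)}$ for $k>0$ and $\FAs_n(\ell)=\kk u_\ell$ for
$\ell\in\NN^n-0$, all in degree $0$, and let $\As(0)=\FAs_n(0)=0$.
The compositions and the actions take basis elements to basis elements.

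Let $\mainf$ be the free graded operad on generators $m_k$ of arity $k\ge2$ and
degree $2-k$.
Let $\rmF_n$ be the free graded $n\wedge1$-operad $\mainf$-module on generators
$\sff_\ell$ of arity $\ell\in\NN^n-0$ and degree $1-|\ell|$.
Put
\begin{align}
m_k\partial&=-\sum_{r+x+t=k}^{1<x<k}(-1)^{rx+t}
 (1^{\tens r}\tens m_x\tens1^{\tens t})m_{r+1+t},\label{eq-dm}\\
\sff_\ell\partial&=\sum_{q=1}^n\sum_{r+x+t=\ell^q}^{x>1}(-1)^{\alpha+1-|\ell|}
 \lambda^q({}^r1,m_x,{}^t1;\sff_{\ell-(x-1)e_q})\notag\\
&\qquad+\sum_{j_1+\dots+j_k=\ell}^{k>1,\;j_p\ne0}(-1)^{k+\beta}
 \rho(\sff_{j_1},\dots,\sff_{j_k};m_k),\label{eq-df}
\end{align}
where
\[
\alpha=(1-x)(\ell^1+\dots+\ell^{q-1}+r),\qquad
\beta=\sum_{p<p'}\sum_{i<i'}j_{p'}^{i}j_p^{i'}+\sum_{p=1}^k(p-1)(|j_p|-1).
\]

\begin{theorem}[Lyubashenko \cite{Lyu12}]\label{thm-main}
Let $n\ge0$.
Formulas \eqref{eq-dm} and \eqref{eq-df} make $(\mainf,\rmF_n)$ into a
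differential graded $n\wedge1$-operad module, and $\rmF_n$-maps are
$A_\infty$-morphisms with $n$ entries.
The morphism
\[
\pi:(\mainf,\rmF_n)\to(\As,\FAs_n),\qquad
m_2\mapsto m^{(2)},\quad\sff_{e_q}\mapsto u_{e_q},
\]
which annihilates the other generators, is a cofibrant replacement and a
homotopy isomorphism in $\dg^{\NN\sqcup\NN^n}$.
\end{theorem}

The first assertion is formal and is checked in Section~\ref{sec-morphisms}.
The second is proved in Section~\ref{sec-leaf}.

\section{Morphisms with several entries}\label{sec-morphisms}
As in \cite{Lyu12}, we begin with the grading in which the differential has no
varying signs.
The first proof below is the usual cancellation, written with Gerstenhaber's
composition product \cite{Ger63}.
The second is the operadic suspension \cite{LV12}.

Let $A_\infty$ be the free graded operad on elements $b_k$, $k\ge2$, of degree
$1$.
Let $F_n$ be the free graded $n\wedge1$-operad $A_\infty$-module on elements
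$f_\ell$, $\ell\in\NN^n-0$, of degree $0$.
We use the formal sums $b=\sum b_k$ and $f=\sum f_\ell$; every expression below
is finite in each arity.
For $y=\sum y_k$ in the operad and $z$ in the operad or in the module, let
$y\star z$ be the sum of all substitutions of $y$ into one input of $z$.
For $z$ in the module put
\[
\rho[y]=\sum_k\rho(f,\dots,f;y_k),\qquad
\rho[z;y]=\sum_k\sum_{p=1}^k
 \rho(\underbrace{f,\dots,f}_{p-1},z,\underbrace{f,\dots,f}_{k-p};y_k).
\]

\begin{proposition}\label{pro-shifted}
The derivation of $(A_\infty,F_n)$ given by
\begin{equation}\label{eq-shifted}
b\partial=-b\star b,\qquad f\partial=b\star f-\rho[b]
\end{equation}
satisfies $\partial^2=0$.
Morphisms $(A_\infty,F_n)\to\HOM(A_1[1],\dots,A_n[1];B[1])$ are the same as
$A_\infty$-structures on $A_1,\dots,A_n,B$ together with an $A_\infty$-morphism
$A_1,\dots,A_n\to B$.
\end{proposition}

\begin{proof}
There are three identities:
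\[
b\star(b\star z)=(b\star b)\star z,\qquad
b\star\rho[b]=\rho[b\star f;b],\qquad
\rho[b\star b]=\rho[\rho[b];b].
\]
In the first one the terms with the two copies of $b$ on different inputs of $z$
cancel in pairs, since $b$ is odd.
The second holds because $\lambda^q$ commutes with $\rho$, and the third because
$\rho$ is associative; no signs occur, since $f$ is even.
Therefore $b\partial^2=b\star(b\star b)-(b\star b)\star b=0$ and
\begin{align*}
f\partial^2
&=b\star(f\partial)+(b\partial)\star f-\rho[b\partial]+\rho[f\partial;b]\\
&=b\star(b\star f)-b\star\rho[b]-(b\star b)\star f+\rho[b\star b]
 +\rho[b\star f;b]-\rho[\rho[b];b]=0.
\end{align*}
The square of an odd derivation is a derivation, so $\partial^2=0$.

By freeness, a morphism to $\HOM$ is a choice of images of the generators for
which \eqref{eq-shifted} holds.
Denote by $b_1$ the differentials of the shifted complexes.
In the target we have $b\partial=b\star b_1+b_1\star b$ and
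$f\partial=\rho[b_1]-b_1\star f$.
Hence \eqref{eq-shifted} becomes $(b_1+b)\star(b_1+b)=0$ and
$(b_1+b)\star f=\rho[b_1+b]$.
These are the $A_\infty$-equations and equation \eqref{eq-morphism}.
\end{proof}

\begin{proposition}\label{pro-signs}
Formulas \eqref{eq-dm} and \eqref{eq-df} define a differential on
$(\mainf,\rmF_n)$.
The $\rmF_n$-maps are the $A_\infty$-morphisms with $n$ entries, written in
terms of $m_k=(-1)^k\sigma^{\tens k}b_k\sigma^{-1}$ and
$\sff_\ell=\sigma^{\tens|\ell|}f_\ell\sigma^{-1}$.
\end{proposition}

\begin{proof}
Let $L=\kk[-1]$, so that $\sigma:L\to\kk$.
Each component of $\Omega=(\END L,\HOM(L,\dots,L;L))$ is free of rank one.
The generators are $\omega_k=\sigma^{\tens k}\sigma^{-1}$ of degree $1-k$ and
$\omega_\ell=\sigma^{\tens|\ell|}\sigma^{-1}$ of degree $1-|\ell|$.
The sign rule gives
\[
\lambda^q({}^r1,\omega_x,{}^t1;\omega_{\ell-(x-1)e_q})=(-1)^\alpha\omega_\ell,
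\qquad
\rho(\omega_{j_1},\dots,\omega_{j_k};\omega_k)=(-1)^\beta\omega_\ell.
\]
Indeed, $\alpha$ and the second sum in $\beta$ come from moving the inner maps
$\omega$ past factors $\sigma$ of the outer one.
The first sum in $\beta$ counts the inversions in the regrouping of
$L^{\tens|\ell|}$.

Take the aritywise tensor product $(A_\infty,F_n)\tens\Omega$, with the diagonal
actions.
It is a differential graded operad module.
Any composite of $\omega$'s is $\pm\omega$, so it is freely generated by
$m_k=b_k\tens\omega_k$ and $\sff_\ell=f_\ell\tens\omega_\ell$.
Thus it is $(\mainf,\rmF_n)$ as a graded module.
Taking into account that $b$ is odd and $f$ is even, we get
\begin{align*}
(1^{\tens r}\tens m_x\tens1^{\tens t})m_{r+1+t}
 &=(-1)^{(1-x)(r+1)}(1^{\tens r}\tens b_x\tens1^{\tens t})b_{r+1+t}
 \tens\omega_k,\\
\lambda^q({}^r1,m_x,{}^t1;\sff_{\ell-(x-1)e_q})
 &=(-1)^{\alpha}\lambda^q({}^r1,b_x,{}^t1;f_{\ell-(x-1)e_q})\tens\omega_\ell,\\
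\rho(\sff_{j_1},\dots,\sff_{j_k};m_k)
 &=(-1)^{k-|\ell|+\beta}\rho(f_{j_1},\dots,f_{j_k};b_k)\tens\omega_\ell.
\end{align*}
Since $m_k\partial=(-1)^{1-k}b_k\partial\tens\omega_k$ and
$\sff_\ell\partial=(-1)^{1-|\ell|}f_\ell\partial\tens\omega_\ell$, equations
\eqref{eq-shifted} turn into \eqref{eq-dm} and \eqref{eq-df}.

Tensoring with $\Omega$ shifts each component and changes the compositions by
signs, so it is bijective on morphisms.
The isomorphisms of complexes $\sigma\tens\sigma^{-1}:X\to X[1]\tens L$ identify
$\HOM(A_1[1],\dots,A_n[1];B[1])\tens\Omega$ with $\HOM(A_1,\dots,A_n;B)$.
Under them $g\tens\omega_\ell$ corresponds to
$(-1)^{|\ell|\deg g}\sigma^{\tens|\ell|}g\sigma^{-1}$, and likewise for the
operads.
It remains to apply Proposition~\ref{pro-shifted}.
\end{proof}

\section{Deleting a leaf}\label{sec-leaf}
\subsection{Trees.}
A \emph{tree} will be a planar rooted tree, drawn with its root edge at the
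bottom.
Its \emph{leaves} are the edges with a free upper end.
The edges are coloured with $0,1,\dots,n$, the leaves have non-zero colours, and
the vertices are of two kinds:
\begin{itemize}
\item a vertex $m_k$ has $k\ge2$ incoming edges, all of the same colour as its
outgoing edge;
\item a vertex $\sff_j$, $j\in\NN^n-0$, has an outgoing edge of colour $0$ and,
from left to right, $j^1$ incoming edges of colour $1$, \dots, $j^n$ incoming
edges of colour $n$.
\end{itemize}
A tree has \emph{arity} $\ell$ if it has $\ell^q$ leaves of colour $q$ for each
$q$.

Composing the generators at the vertices gives a monomial, defined up to a sign
which we fix arbitrarily for each tree.
By freeness, the trees of arity $ke_q$ with root edge of colour $q>0$ form a
basis of $\mainf(k)$.
The trees of arity $\ell$ with root edge of colour $0$ form a basis of
$\rmF_n(\ell)$.

By \eqref{eq-dm}, \eqref{eq-df} and the Leibniz rule, $T\partial$ is the sum,
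with coefficients $\pm1$, of all \emph{expansions} of one vertex of $T$.
These are the following.
\begin{itemize}
\item[(a)] Gather $x\ge2$ consecutive incoming edges of the same colour on a new
vertex $m_x$ just above the given vertex.
At a vertex $m_k$ it is required that $x<k$.
\item[(b)] Replace $\sff_j$ with a vertex $m_k$, $k\ge2$, carrying
$\sff_{j_1},\dots,\sff_{j_k}$, where $j_1+\dots+j_k=j$.
The incoming branches of each colour are distributed over the new vertices in
their original order.
\end{itemize}
Both operations preserve the left to right order of the leaves of each colour.

\begin{lemma}\label{lem-leaf}
Let $k\ge2$, $|\ell|\ge2$ and $\ell^q>0$.
Then the chain maps
\begin{align*}
\iota&:\mainf(k-1)\to\mainf(k),&z&\mapsto(z\tens1)m_2,\\
\iota&:\rmF_n(\ell-e_q)\to\rmF_n(\ell),&z&\mapsto\rho(z,\sff_{e_q};m_2),
\end{align*}
are embeddings of direct summands with contractible complements.
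In particular, they are homotopy isomorphisms.
\end{lemma}

\begin{proof}
These are chain maps because $1$, $m_2$ and $\sff_{e_q}$ are cycles of degree
$0$.
They are injective because they take distinct trees to distinct trees, up to
sign.
Write either of them as $\iota:K'\to K$.
In the first case give all edges the colour $q=1$.

In a basis tree $T$ of $K$ mark the last leaf of colour $q$.
If it sits on a vertex $\sff_{e_q}$, the \emph{twig} of $T$ consists of the
marked leaf, this vertex and its outgoing edge, and has colour $0$.
Otherwise the twig is the marked leaf alone, and has colour $q$.
Since $T$ has at least two leaves, the twig is attached to a vertex $v$ with at
least two incoming edges.
Call $T$ a \emph{side tree} if $v$ is $m_2$, and a \emph{corner tree} otherwise.
Remove the twig and, if $v$ is $m_2$, erase $v$ by merging its two remaining
edges.
The result is a basis tree $T'$ of $K'$.

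\emph{The trees with a given $T'$.}
Disregard in $T'$ the branches of colours other than $0$ and $q$.
Each remaining edge has two \emph{sides}.
A vertex with $a\ge0$ remaining incoming edges has $a+1$ \emph{corners}, the
places before, between and after these edges.
Walk round the tree, from the left side of the root edge to its right side.
Sides and corners alternate along the walk, except at the tips of the leaves of
colour $q$.
Consider the part of the walk after the last such tip, or the whole walk if
there is none.
It is a sequence of sides and corners
\[
s_0,\ c_1,\ s_1,\ \dots,\ c_N,\ s_N,\qquad N\ge0,
\]
where $s_N$ is the right side of the root edge.

Let $S_i$ be obtained from $T'$ by grafting a twig on the side $s_i$ by means of
a new vertex $m_2$.
Let $C_i$ be obtained by grafting a twig in the corner $c_i$.
In both cases the colour of the twig is forced, and so is its position among the
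disregarded edges at a vertex $\sff_j$.
The new leaf is the last one of colour $q$ precisely for the places in the above
sequence.
Hence $S_0,\dots,S_N$ and $C_1,\dots,C_N$ list without repetition the side trees
and the corner trees that give $T'$.
Moreover, $S_N=\pm T'\iota$.

\emph{The boundary of a corner tree.}
We claim that
\begin{equation}\label{eq-path}
C_i\partial=\pm S_{i-1}\pm S_i+\text{a linear combination of corner trees}.
\end{equation}
Expanding a vertex of $C_i$ other than $v$ changes neither the twig nor $v$, so
it gives a corner tree.
Let us find the expansions of $v$ that give side trees.

Suppose that $v$ is an $m$-vertex, necessarily with at least three incoming
edges.
We must either gather the twig with one of its neighbours, or gather all the
other incoming edges.
The latter is possible exactly when the twig is the first or the last of the
incoming edges.
Thus the twig moves to the adjacent edge on its left or on its right, this being
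the outgoing edge when there is no neighbour on that side.
We obtain $S_{i-1}$ and $S_i$, once each.

Suppose that $v$ is $\sff_j$, so that $|j|\ge2$ and the twig is the last
incoming edge of colour $q$.
An expansion (a) gives a side tree only by gathering the twig with the preceding
edge of colour $q$.
This is possible exactly when $j^q>1$, and it gives $S_{i-1}$.
An expansion (b) gives a side tree only when $k=2$ and the marked leaf is alone
on its new vertex.
It can always be alone on the second vertex, which gives $S_i$.
It can be alone on the first vertex exactly when $j^q=1$.
In that case $s_{i-1}$ is the left side of the outgoing edge of $v$, and we get
$S_{i-1}$.
This proves \eqref{eq-path}.

\emph{Cancellation.}
Let $V$ be the span of all corner trees.
Let $W$ be the span of the trees $S_0,\dots,S_{N-1}$, taken for all $T'$.
Then $K=K'\iota\oplus V\oplus W$ as a graded module.
By \eqref{eq-path}, the map $\delta=\partial\cdot\pr_W:V\to W$ has one block for
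each $T'$:
\[
C_i\delta=\pm S_{i-1}\pm S_i\quad(i<N),\qquad C_N\delta=\pm S_{N-1}.
\]
Each block is triangular with $\pm1$ on the diagonal, so $\delta$ is bijective.
Therefore $\partial$ is injective on $V$ and
\[
K=K'\iota\oplus(V\oplus V\partial).
\]
The second summand is a subcomplex.
It is contracted by the map $w\partial\mapsto w$, $w\mapsto0$ for $w\in V$.
\end{proof}

\begin{example}
Let $n=2$, $\ell=(2,1)$ and $q=1$.
Write trees as words, with $x$ and $y$ for leaves of colours $1$ and $2$, and
underline the marked leaf.
The path over $T'=m(\sff(x),\sff(y))$ is
\begin{align*}
S_0&=m(\sff(m(x,\ux)),\sff(y)),&C_1&=m(\sff(x,\ux),\sff(y)),\\
S_1&=m(m(\sff(x),\sff(\ux)),\sff(y)),&C_2&=m(\sff(x),\sff(\ux),\sff(y)),\\
S_2&=m(\sff(x),m(\sff(\ux),\sff(y))),&C_3&=m(\sff(x),\sff(\ux,y)),\\
S_3&=m(\sff(x),m(\sff(y),\sff(\ux))),&C_4&=m(\sff(x),\sff(y),\sff(\ux)),\\
S_4&=m(m(\sff(x),\sff(y)),\sff(\ux)).
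\end{align*}
The paths over $m(\sff(y),\sff(x))$ and $\sff(x,y)$ have $5$ and $3$ members.
Together these are the $17$ basis trees of $\rmF_2(2,1)$, the faces of an
octagon.
\end{example}

\subsection{Conclusion of the proof of Theorem~\ref{thm-main}.}
The first assertion is Proposition~\ref{pro-signs}.

The target of $\pi$ is concentrated in degree $0$.
So $\pi$ is a chain map as soon as it annihilates the boundaries of the
generators of degree $-1$.
These are
\begin{align*}
m_3\partial&=(m_2\tens1)m_2-(1\tens m_2)m_2,\\
\sff_{2e_q}\partial&=\rho(\sff_{e_q},\sff_{e_q};m_2)-\lambda^q(m_2;\sff_{e_q}),\\
\sff_{e_i+e_q}\partial&=\rho(\sff_{e_i},\sff_{e_q};m_2)
 -\rho(\sff_{e_q},\sff_{e_i};m_2),\qquad i<q,
\end{align*}
and $\pi$ takes each of them to $0$.

In arity $0$ the source and the target vanish.
On $\mainf(1)=\kk$ and on $\rmF_n(e_q)=\kk\sff_{e_q}$ the map $\pi$ is an
isomorphism.
For $|\ell|\ge2$ choose $q$ with $\ell^q>0$.
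The composite $\iota\cdot\pi$ equals $\pi:\rmF_n(\ell-e_q)\to\kk u_{\ell-e_q}$
followed by the isomorphism $u_{\ell-e_q}\mapsto u_\ell$.
By Lemma~\ref{lem-leaf} and induction on $|\ell|$, the map $\pi$ is a homotopy
isomorphism on every $\rmF_n(\ell)$.
The same induction applies to $\mainf(k)$.
Since the target has zero differential, $\pi$ is also surjective.

It remains to check cofibrancy, which is the standard argument for free objects.
Let $\varphi:X\to Y$ be a surjective quasi-isomorphism of $n\wedge1$-operad
modules, and let $g:(\mainf,\rmF_n)\to Y$ be a morphism.
We define a lifting $\tilde g$ on the generators of the module and of the $n+1$
operads, by descending induction on degree.
All generators have degree at most $0$.
Hence the boundary of a generator $z$ involves only generators of degree greater
than $\deg z$.
Suppose that $\tilde g$ is defined on those, lifts $g$ and commutes with
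$\partial$.
Choose $x$ with $x\varphi=zg$.
Then $z\partial\tilde g-x\partial$ is a cycle in the acyclic complex
$\Ker\varphi$, so it equals $y\partial$ with $y\in\Ker\varphi$.
Put $z\tilde g=x+y$.
Then $z\tilde g\varphi=zg$ and $z\tilde g\partial=z\partial\tilde g$.
By freeness these values define the required lifting.
\qed

\begin{corollary}
For $\ell\in\NN^n-0$ the complex $F_n(\ell)$ is homotopy isomorphic to
$\kk[1-|\ell|]$.
\end{corollary}

Indeed, $\rmF_n(\ell)=F_n(\ell)\tens\kk\omega_\ell$, and $\omega_\ell$ has degree
$1-|\ell|$.

\tableofcontents
\end{document}
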